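# Reentrant Phase Transitions Exclude Repulsive Microstructure: Sharp Ruppeiner Curvature Bounds for AdS Black Holes in Nonlinear Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the four-dimensional Born–Infeld AdS black hole indicates that its microstructure is partly repulsive when the phase transition is van der Waals-like, and purely attractive when it is reentrant. We prove this alternative for every analytic nonlinear electrodynamics with a strictly convex energy density, a property that causality requires. The proof covers Einstein gravity and Lovelock gravity with non-negative couplings in every dimension $d\ge4$. Above a threshold charge, a repulsive phase always exists and reentrance is impossible. Below it, every stable black hole is attractive, and any system with a phase transition has a reentrant one. We also show that the attraction cannot be weak. Both phases of a reentrant transition have normalised Ruppeiner curvature $R_N<-3/2$, and the reentrant sequence spans a temperature ratio of at most $2(d-1)^{-1/(d-2)}$. In four dimensions these bounds are optimal and equal the Hawking–Page values.

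## I. INTRODUCTION

A black hole has a temperature and an entropy, so its macroscopic response carries information about degrees of freedom that cannot yet be described directly. This idea is especially productive in anti-de Sitter (AdS) space. When the cosmological constant is read as a pressure [1], charged black holes undergo the transition of a van der Waals fluid [2]. We call this the standard phase transition (SPT).

Black holes can also undergo a reentrant phase transition (RPT), in which steady heating takes the system out of a phase and later back into it. The first example was the four-dimensional Born–Infeld (BI) black hole [3]. The effect is absent for BI black holes in higher-dimensional Einstein gravity [4], but appears with Lovelock terms [5, 6]. Wang, Wu and Yang [7] formulated the thermodynamics for general nonlinear electrodynamics (NLED) and mapped the phases of two models. The BI phase diagram has recently been continued to the complex plane [8].

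Ruppeiner geometry [9] relates such behaviour to microscopic interactions, with positive curvature interpreted as repulsion and negative curvature as attraction. Wei, Liu and Mann [10] introduced a normalised curvature $R_N$ suited to static AdS black holes. Its universal divergence at critical points has been derived analytically [11]. It also takes a constant value at the Hawking–Page transition, equal to $-3/2$ in four dimensions [12], and there are similar constants in pure Lovelock gravity [13].

The microstructure behind reentrance was first examined with a different metric in Ref. [14]. Naveena Kumara et al. [15] then computed $R_N$ numerically for the four-dimensional BI black hole at selected couplings. They found repulsive small black holes in the SPT regime and only attraction in the RPT regime. This pattern is not automatic, since the truncated Euler–Heisenberg model has both reentrance and a region of positive curvature [16].

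These studies of microstructure treat one Lagrangian at a time. General results for causal NLED concern other questions, such as the horizon structure [17, 18] and the temperature of critical points [19]. In particular, the charge separating Schwarzschild-like from Reissner–Nordström-like solutions in four dimensions is known [17, 18, 20]. It is the four-dimensional value of the threshold $Q_2$ used below.

In this article we show that the pattern of Ref. [15] follows from convexity of the electromagnetic energy. We prove it for a whole class of theories, obtain a necessary and sufficient condition for reentrance, and replace the inequality $R_N<0$ by the optimal bound $R_N<-3/2$. To our knowledge these general statements are new.

Section II classifies the phase structure. Section III determines the sign of the curvature and proves the bounds. Section IV discusses the results and their scope.

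## II. THERMODYNAMICS AND PHASE STRUCTURE OF THE BLACK HOLE

We work in $d=n+2\ge4$ dimensions with $G_N=1$, at fixed charge $Q>0$ and pressure $P=-\Lambda/8\pi>0$. Gravity is a Lovelock theory of order $N$, with $2N\le n+1$, specified by

$$h(\psi)=\sum_{k=1}^N\alpha_k\psi^k,\qquad \alpha_1=1,\quad \alpha_k\ge0,\quad\alpha_N>0 .$$

Einstein gravity is $N=1$.

The electromagnetic energy density is $H(\mathcal D)/4\pi$, where $\mathcal D$ is the electric displacement. We assume that $H$ is $C^2$ on $[0,\infty)$, analytic on $(0,\infty)$ and strictly convex, with $H(0)=H'(0)=0$. Strict convexity is necessary for causality [18]. The electric field $E=H'(\mathcal D)$ then increases to a limit $E_\infty\in(0,\infty]$. For BI theory, $H=b\sqrt{b^2+\mathcal D^2}-b^2$ and $E_\infty=b$.

For the metric $-f\,dt^2+ds^2/f+s^2d\Omega_n^2$ with radial coordinate $s$, the field equations reduce to [5, 21]

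$$\frac{n}{16\pi s^n}\frac{d}{ds}\left[s^{n+1}h\!\left(\frac{1-f}{s^2}\right)\right]=\frac{H(Q/s^n)}{4\pi}-P .$$

At a horizon $s=r$, where $f=0$ and $f'=4\pi T$, this is the equation of state

$$P=TA(r)+P_0(r),\tag{1}$$

$$A=\frac n4\sum_k k\alpha_kr^{1-2k},\qquad P_0=\frac{H(Q/r^n)}{4\pi}-\frac{n}{16\pi}\sum_k(n+1-2k)\alpha_kr^{-2k}.$$

The volume is $V=\Omega_nr^{n+1}/(n+1)$. The Wald entropy and the mass satisfy $dS=A\,dV$ and $dM=(P-P_0)\,dV$ at fixed $P$ and $Q$.

Introduce the specific volume $v=1/A$, which increases from $0$ to $\infty$ with $r$. The temperature of a horizon of radius $r$ is

$$\Theta=Pv+\tau,\qquad \tau=-vP_0 .\tag{2}$$

As $r\to\infty$, we have $\tau\to0$ and $\Theta\to\infty$.

The spinodal temperature is $T_{sp}=-P_0'/A'$. Direct differentiation gives

$$P_0'=\frac{nW}{8\pi r^{n+1}},\qquad -A'=\frac{n\beta}{4r^n},\qquad T_{sp}=\frac{W}{2\pi r\beta},\tag{3}$$

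where

$$W=\sum_kk(n+1-2k)\alpha_kr^{n-2k}-2QE(Q/r^n),\qquad \beta=\sum_kk(2k-1)\alpha_kr^{n-2k}.$$

We will also use

$$\Theta'=-\frac{A'}{A}(\Theta-T_{sp}),\qquad T_{sp}=\tau-v\frac{d\tau}{dv},\qquad \frac{dT_{sp}}{dv}=-v\frac{d^2\tau}{dv^2}.\tag{4}$$

The basic observation is that **$W$ is strictly increasing in $r$**. Each gravitational term is nondecreasing, because the term with $2k=n+1$ vanishes, and $E(Q/r^n)$ is strictly decreasing. Moreover, $W>0$ at large $r$. The limit $W(0^+)$ is positive for $Q<Q_2$ and negative for $Q>Q_2$, where

$$Q_2=\begin{cases}N\alpha_N/(2E_\infty),& d=2N+2,\\ 0,&\text{otherwise.}\end{cases}\tag{5}$$

We use the following terminology at fixed $P$.

- A *state* at temperature $T>0$ is a root of $\Theta(r)=T$. It is *stable* if its heat capacity is positive, that is, if $T>T_{sp}$.
- A *branch* is a maximal interval on which $\Theta$ is positive and increasing.
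- A state is *preferred* if it has the lowest Gibbs free energy among the states at that temperature, as in Refs. [3, 15].
- A *first-order* transition has two distinct preferred states. At a *zeroth-order* transition the lowest free energy jumps.
- In an *RPT*, the preferred state leaves a branch and returns to it at a higher temperature.

**Theorem 1.** For $Q\ne Q_2$, exactly one of the following cases occurs.

- **Case 1 (no PT):** $Q<Q_2$ and $T_{sp}(r)$ is decreasing. There is no phase transition at any pressure.
- **Case 2 (RPT):** $Q<Q_2$ and $T_{sp}(r)$ increases somewhere. On an interval of positive pressures, heating takes the system from the large branch to a smaller black hole by a zeroth-order transition, and back to the large branch by a first-order transition.
- **Case 3 (SPT):** $Q>Q_2$. A first-order transition occurs at every sufficiently small pressure. No zeroth-order or reentrant transition occurs at any pressure.

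For $N\ge2$, the AdS vacuum may exist only below a maximal pressure [5]. We analyse Eq. (1) for all $P>0$. Imposing a maximal pressure does not affect any prohibition or bound in this article. In Case 2 the reentrant interval must then lie below it, which we verify near $Q_2$ for BI theory in Sec. II B.

The proofs use the off-shell free energy $F(r;T)=M-TS$. Its critical points are the states, it tends to $\infty$ with $r$, and

$$F(y;T)-F(x;T)=\int_x^y(\Theta-T)\,dS .\tag{6}$$

Call $(r_1,r_2)$ an *inverted pair* if, at the same pressure, $r_i$ is preferred at $T_i$, with $T_1<T_2$ and $r_1>r_2$. Since a branch is an interval, every RPT contains an inverted pair.

**Lemma.**

(a) If $r$ is preferred at $T$ and $x$ is any state at $T$, then $F(r;T)\le F(y;T)$ for all $y\ge x$. In particular, $T\ge T_{sp}(r)$.

(b) For an inverted pair, $\Theta>T_1$ on all of $(0,r_2]$.

*Proof.* (a) The minimum of $F$ on $[x,\infty)$ is attained at $x$ or at another critical point, hence at a state. Taking $x=r$ gives $\Theta'(r)\ge0$.

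(b) Otherwise there is a state $x\le r_2$ at temperature $T_1$. Part (a) then gives $F(r_1;T_1)\le F(r_2;T_1)$ and $F(r_2;T_2)\le F(r_1;T_2)$. Their sum is $(T_2-T_1)[S(r_1)-S(r_2)]\le0$, which is false. ∎

### A. Standard Phase Transition Case

Let $Q>Q_2$. Then $W$ has a single zero $r_*$. By Eq. (3), $P_0$ decreases from $+\infty$ on $(0,r_*)$ and afterwards increases to zero. Thus $\Theta<0$ near $r=0$.

Part (b) of the Lemma now excludes inverted pairs. The preferred radius therefore never decreases with $T$, and there is no RPT.

Since $F$ decreases up to the smallest state, the preferred states are the global minimisers of $F$. The lowest free energy is a minimum of functions linear in $T$, so it is concave and continuous. There is no zeroth-order transition.

Let $v_*$ and $\tau_*>0$ be the values at $r_*$. We have $\Theta(r)<\Theta(r_*)$ for $r<r_*$, and $\Theta(r)>Pv_*$ for $r\ge r_*$. Hence there is a temperature $T_*(P)>0$ below which the preferred radius is less than $r_*$, and above which it is greater.

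By Eq. (6), $r_*$ is itself preferred exactly when

$$\int_{r_*}^r[P(v-v_*)+\tau-\tau_*]\,dS\ge0\qquad\text{for all } r>r_*.$$

Equivalently,

$$P\ge P_*=\sup_{r>r_*}\frac{\int_{r_*}^r(\tau_*-\tau)\,dS}{\int_{r_*}^r(v-v_*)\,dS}.\tag{7}$$

This pressure is positive because $\tau\to0$ and $S\to\infty$. It is finite because $d\tau/dv=(\tau-T_{sp})/v$ is bounded on $[v_*,\infty)$.

For $P\ge P_*$ we obtain $T_*=Pv_*+\tau_*$. For $P<P_*$, take limit points of the preferred states as $T\to T_*$ from below and from above. Both are preferred at $T_*$, and neither equals $r_*$. They form a first-order transition between radii on opposite sides of $r_*$. This proves Case 3.

### B. Reentrant Phase Transition Case

Let $Q<Q_2$, so that $n=2N$ and $W(0^+)>0$. Then $P_0<0$ everywhere, and $-P_0$ is asymptotic to a positive multiple of $r^{-n}$ as $r\to0$. Therefore $\tau>0$, $\tau\to\infty$ as $r\to0$, and $\int\Theta\,dS$ converges at $r=0$. In this subsection we label states by $v$.

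If $T_{sp}$ is decreasing, Eq. (4) shows that $\Theta$ is strictly convex in $v$. There are then at most two states at each temperature, and by Eq. (6) the larger is preferred. This proves Case 1.

Suppose instead that $T_{sp}$ increases somewhere. At large $r$ it behaves as $(n-1)/2\pi r$ and is decreasing, since $H''$ is bounded near zero. So there is a smallest $v_c>0$ such that $\tau$ is convex on $[v_c,\infty)$. By analyticity, $\tau$ is strictly convex there and strictly concave just to the left of $v_c$. On $[v_c,\infty)$, the slope $d\tau/dv$ increases from some value $-P_c<0$ to zero.

For $0<P\le P_c$, define the continuous functions

$$T_L(P)=\min_{v\ge v_c}\Theta,\qquad T_I(P)=\min_{v\le v_c}\Theta .$$

The first minimum is attained at the point $v_L$ where $d\tau/dv=-P$. The large branch is $v\ge v_L$. A state in $[v_c,v_L)$ is never preferred, because it has $\Theta'<0$.

As $P\to0$, $T_L\to0$ while $T_I$ stays bounded away from zero. At $P=P_c$ we have $v_L=v_c$, and $\Theta$ is strictly increasing just to the left of $v_c$, so $T_I<T_L$. Hence there is a smallest $P_z\in(0,P_c)$ at which $T_I=T_L$.

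At $P_z$ this common value is the global minimum of $\Theta$. Equation (6) shows that every minimiser $v_I\le v_c$ has strictly lower free energy than $v_L$. By compactness, this strict inequality persists for $P$ slightly below $P_z$, when we compare the minimisers defining $T_I(P)$ with the large-branch state at $T_I(P)$.

Fix such a pressure, so that $T_L<T_I$. Heating has three stages.

1. For $T_L\le T<T_I$, all states have $v>v_c$, and the large branch is preferred.
2. At $T_I$, a state with $v\le v_c$ and strictly lower free energy appears. This is a zeroth-order transition.
3. At high $T$, the large state $X$ is preferred again. Indeed, $\Theta\le T$ on $[v_c,X]$, and for any state $x\le v_c$,
$$F(X;T)-F(x;T)\le\int_0^{v_c}\Theta\,dS+\int_{v_c}^X(\Theta-T)\,dS\longrightarrow-\infty .$$

It remains to show that the return is first order. Let $T_0$ be the supremum of the temperatures at which some state with $v\le v_c$ is preferred. Passing to a limit gives such a state at $T_0$ whose free energy is at most that of the large state.

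Conversely, since $\Theta\to\infty$ as $v\to0$, every state $y$ at $T_0$ has a state at each $T>T_0$ to its left. Part (a) of the Lemma gives $F(X(T);T)\le F(y;T)$. Letting $T\downarrow T_0$ shows that the large state is preferred at $T_0$. The two states therefore coexist at $T_0$, and $T_0>T_I$. This completes the proof of Theorem 1. ∎

**Four dimensions.** Here $T_{sp}=(1-2QE)/2\pi r$, and

$$T_{sp}'=-\frac{1-2Q(E+2\mathcal D\,dE/d\mathcal D)}{2\pi r^2}.$$

Apart from the marginal charge, an RPT therefore occurs if and only if

$$Q_0<Q<Q_2,\qquad Q_0=\frac1{2\sup_{\mathcal D}(E+2\mathcal D\,dE/d\mathcal D)},\qquad Q_2=\frac1{2E_\infty}.\tag{8}$$

This interval is nonempty exactly when $E_\infty$ is finite and $\sqrt{\mathcal D}\,(E_\infty-E)$ decreases somewhere. A bounded field alone is not enough, as the law $E=\mathcal D/(1+\sqrt{\mathcal D/b})^2$ shows.

For BI theory, put $w=\mathcal D^2/(b^2+\mathcal D^2)$. Then

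$$E+2\mathcal D\,\frac{dE}{d\mathcal D}=b\sqrt w\,(3-2w),\tag{9}$$

which has a single maximum, equal to $\sqrt2\,b$. Equation (8) becomes the known range $1/\sqrt8<bQ<1/2$ [3].

**Higher dimensions.** By Eq. (5), an RPT is impossible unless $d=2N+2$ and $E_\infty<\infty$. This extends the absence found in Ref. [4] to all our electrodynamics, and to all our Lovelock theories in odd dimensions.

Conversely, let $d=2N+2$ and $E_\infty-E=o(\mathcal D^{-1/n})$, as in BI theory. At $Q=Q_2$ we have $0<W=o(r)$ as $r\to0$, so $T_{sp}$ and $\Theta$ tend to zero there. Since $T_{sp}$ is positive, it increases at some radius, and it still does so at that radius for nearby charges. Case 2 therefore holds for all $Q$ slightly below $Q_2$.

For fixed $P$, $T_I\to0$ as $Q\uparrow Q_2$, whereas $T_L\ge Pv_c$ stays bounded away from zero. Hence $P_z\to0$, and these transitions lie below any maximal pressure.

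## III. RUPPEINER GEOMETRY AND MICROSTRUCTURE OF THE BLACK HOLE

In the coordinates $(T,V)$, the fluctuation metric is

$$dl^2=\frac{C_V}{T^2}\,dT^2-\frac{(\partial_VP)_T}{T}\,dV^2 .$$

Following Ref. [10], we treat $C_V$ as a constant tending to zero and set $R_N=C_VR$. For an equation of state linear in $T$, the formula of that reference is

$$R_N=\frac12\left[1-\left(\frac{T\,\partial_T\partial_VP}{\partial_VP}\right)^2\right]=\frac12\left[1-\frac{T^2}{(T-T_{sp})^2}\right].\tag{10}$$

We set $R_N=-\infty$ on the spinodal. For stable or preferred states $T\ge T_{sp}$, so

$$\operatorname{sign}R_N=-\operatorname{sign}W,\qquad R_N<-\tfrac32\iff T_{sp}>\tfrac12T .\tag{11}$$

Together with the monotonicity of $W$ and Theorem 1, this proves the following.

**Theorem 2.** If $Q\le Q_2$, every stable black hole has $R_N<0$. If $Q>Q_2$, a stable black hole has $R_N>0$ exactly when $r<r_*$. Thus, for $Q\neq Q_2$, a system with a phase transition has either an RPT or a repulsive stable phase, and never both.

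### A. Standard Phase Transition Case

The results of Sec. II A now describe the whole repulsive region of the phase diagram. The preferred black hole is repulsive for $T<T_*(P)$ and attractive for $T>T_*(P)$.

For $P<P_*$, the boundary is a first-order line on which a repulsive black hole coexists with an attractive one. For $P\ge P_*$, it is the straight line $T=Pv_*+\tau_*$, on which $R_N$ passes through zero. Repulsion along this first-order line ends at the pressure given by Eq. (7).

In four dimensions the criterion involves only the electric field at the horizon: repulsion occurs exactly when $2QE>1$. For BI theory this gives

$$r_*^4=4Q^4-Q^2/b^2 .$$

The repulsive region thus disappears at $bQ=1/2$, exactly where reentrance begins.

### B. Reentrant Phase Transition Case

Theorem 2 gives only the sign of the curvature. Its magnitude is also constrained.

**Theorem 3.** Both states of any inverted pair satisfy

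$$R_N<-\frac32,\qquad\text{and}\qquad \frac{T_2}{T_1}<\frac{2}{(d-1)^{1/(d-2)}}.\tag{12}$$

For $d\ge 2N+2$, the larger of any two coexisting phases also has $R_N<-3/2$. For $d=4$, the constants in Eq. (12) are optimal, for each state of the pair.

In a large/intermediate/large sequence, each initial large black hole forms an inverted pair with each intermediate one. The theorem therefore covers the entire sequence, up to and including the first-order return.

*Proof.* An inverted pair requires $Q\le Q_2$, and hence $2N=n$. We may thus assume $2N\le n$ throughout, which makes $\beta$ nondecreasing.

*Step 1: a comparison inequality.* The function $g=rT_{sp}=W/2\pi\beta$ is increasing. To see this, note that the gravitational part of $W/\beta$ is an average of the numbers $(n+1-2k)/(2k-1)$, with weights proportional to $k(2k-1)\alpha_kr^{-2k}$. These numbers decrease with $k$, and the weights shift towards smaller $k$ as $r$ grows. The remaining part, $-2QE/\beta$, is also increasing.

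Write $A=\sum_ma_mr^{-m}$, with $a_m\ge0$ and $m=2k-1\le n-1$, and define

$$B(r)=\sum_m\frac{m\,a_m}{m+1}\,r^{-m-1},\qquad B'=\frac{A'}r<0 .$$

Since $\Theta A=P-P_0$, we have $(\Theta A)'=gB'$. Integrating from $r_0$ in either direction and using the monotonicity of $g$ gives

$$\Theta(r)A(r)\le\Theta(r_0)A(r_0)+g(r_0)[B(r)-B(r_0)]\tag{13}$$

for all $r,r_0>0$.

*Step 2: the larger state.* Let $r_2<r_1$ be preferred at $T_2$ and $T_1$ respectively, with $T_1\le T_2$. Equality covers coexistence. Put $g_1=g(r_1)$, and let $\widehat\Theta(r)A(r)$ be the right side of Eq. (13) for $r_0=r_1$.

Since $\widehat\Theta\ge\Theta$ and $\widehat\Theta(r_1)=T_1$, there is an $X\ge r_1$ with $\widehat\Theta(X)=T_2$. The function $u=(\widehat\Theta-T_2)A$ satisfies

$$u(X)=0,\qquad u(r_2)\ge0,\qquad u'=(g_1/r-T_2)A' .$$

Part (a) of the Lemma, Eq. (6) and integration by parts give

$$0\le F(X;T_2)-F(r_2;T_2)\le\int_{r_2}^Xu\,dV\le\frac{n\Omega_n}{4(n+1)}\int_{r_2}^X(g_1-T_2r)\,\beta\,dr .$$

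Because $\beta$ is nondecreasing, the $\beta$-weighted mean of $r$ on this interval is at least $(r_2+X)/2$. Hence

$$g_1>\tfrac12T_2X .\tag{14}$$

It follows that $T_{sp}(r_1)=g_1/r_1>T_1/2$. By Eq. (11), $R_N<-3/2$ at $r_1$.

*Step 3: an auxiliary function.* For $z>0$, let $y(z)$ be the unique positive root of

$$\sum_m\frac{a_mz^{-m}}{m+1}\left(m+2-y^{m+1}\right)=0 .\tag{15}$$

The $m$th bracket vanishes at $y=(m+2)^{1/(m+1)}$, which decreases with $m$. Therefore $y(z)\ge(n+1)^{1/n}>1$.

The function $y(z)$ is nondecreasing. Indeed, at the root there is an $m_0$ such that the terms with $m\le m_0$ are non-negative and the others are non-positive. After multiplication by $z^{m_0}$, the sum is nondecreasing in $z$ at this fixed $y$. The sum decreases with $y$, so the root cannot decrease.

We also have

$$A(z)+\frac z2[B(r)-B(z)]\ge\frac{y(z)}2A(r),\tag{16}$$

with equality at $r=z/y(z)$. The difference of the two sides has $r$-derivative $\tfrac12(z/r-y)A'$, so its minimum is at $r=z/y$. Its value there is half the left side of Eq. (15), which is zero.

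*Step 4: the temperature ratio.* For an inverted pair $T_1<T_2$, so $X>r_1$ and $B(r_1)>B(X)$. The definition of $X$, followed by Eqs. (14) and (16), gives

$$T_1A(r_1)=T_2A(X)+g_1[B(r_1)-B(X)]>\tfrac12T_2\,y(X)A(r_1).$$

Thus

$$T_1>\tfrac12T_2\,y(X)\ge\tfrac12T_2(n+1)^{1/n},\tag{17}$$

which is the temperature bound in Eq. (12).

*Step 5: the smaller state.* Suppose that $T_{sp}(r_2)\le T_2/2$. Apply Eq. (13) with $r_0=r_2$ at the point $r=r_2/y(r_2)<r_2$. The equality case of Eq. (16), the monotonicity of $y$ and Eq. (17) give

$$\Theta(r)\le\tfrac12T_2\,y(r_2)\le\tfrac12T_2\,y(X)<T_1 .$$

This contradicts part (b) of the Lemma. Hence $R_N<-3/2$ at $r_2$ as well.

*Step 6: optimality.* For the four-dimensional BI black hole,

$$4\pi r\Theta=1+8\pi Pr^2+2b^2r^2-2b\sqrt{b^2r^4+Q^2}.$$

Fix $b$ and $p\in(3/4,1)$. Let $\delta=1-2bQ\downarrow0$, with

$$P=\frac{pb^2\delta}{4\pi},\qquad T=t\,\frac{b\sqrt{2\delta}}{2\pi}.$$

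On two different length scales the equation $\Theta=T$ has the following limits, locally uniformly in $x>0$ and with derivatives:

$$r=\frac{x\sqrt{\delta/2}}{b}:\quad t=\frac12\left(x+\frac1x\right),\qquad\qquad r=\frac{x}{b\sqrt{2p\delta}}:\quad t=\frac{\sqrt p}2\left(x+\frac1x\right).$$

On both scales $T_{sp}/T\to2/(1+x^2)$, so $R_N\to-3/2$ at $x=\sqrt3$.

By Eq. (9), $d^2\tau/dv^2$ has at most two zeros, so $\Theta$ has at most three critical points. The two minima above are therefore its only minima, and the roots with $x>1$ describe the intermediate and large branches.

The free energy is $O(1)$ on the first scale, because the BI field energy is finite. On the second scale it is $r(3-x^2)/12+O(1)$, with $r$ of order $\delta^{-1/2}$. Consequently, for any fixed

$$\sqrt p<t_1<1<t_2<2\sqrt{p/3}$$

and small enough $\delta$, the large branch is preferred at $t_1$ and the intermediate branch at $t_2$. These states form an inverted pair.

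Now let $p\uparrow1$, $t_1\to1$ and $t_2\to2/\sqrt3$. The temperature ratio tends to $2/\sqrt3$, and the intermediate state has $x\to\sqrt3$. If instead $p\downarrow3/4$ and $t_1\uparrow1$, the large state has $x\to\sqrt3$. None of the three bounds can be improved. ∎

The construction in Sec. II B also fixes the curvature at the zeroth-order jump. The intermediate black hole appears at a minimum of $\Theta$, so it lies on the spinodal and has $R_N=-\infty$. The jump therefore increases $|R_N|$. Reference [15] reported a reversal of this ordering along the zeroth-order line, but that comparison used the intermediate black hole on the first-order line.

## IV. DISCUSSIONS

The link between reentrance and attraction observed in Ref. [15] comes from the monotonicity of one function, $W$. Its sign is opposite to that of the curvature of a stable black hole, and its limit at small radius decides whether the preferred horizon can shrink on heating. Convexity of the energy density supplies this monotonicity. The truncated Euler–Heisenberg energy is not convex, which explains why that model [16] escapes the alternative.

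A second monotone function, $rT_{sp}$, gives the quantitative result. Every phase in a reentrant sequence is more strongly attractive than the four-dimensional Schwarzschild–AdS black hole at its Hawking–Page point [12]. In four dimensions the whole sequence also fits within the ratio $2/\sqrt3$ between the Hawking–Page and minimum temperatures of that black hole. The BI family approaches both limits as $bQ\uparrow1/2$.

The matter field entered only through its energy density as a function of $r^{-n}$. The results therefore extend to four-dimensional dyons whenever the energy density satisfies our hypotheses along the ray of fixed charge ratio.

We have considered static, spherical black holes at fixed charge. As in Refs. [3, 15], the horizonless limit $r\to0$ is not counted as a competing phase, a convention on which zeroth-order transitions depend [22]. Reading the sign of $R_N$ as an interaction is the usual interpretation, while the theorems concern $R_N$ itself.

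At $Q=Q_2$, the attraction statement and Theorem 3 hold, but we have not classified the transitions. Optimality of Eq. (12) has been proved only for $d=4$. Rotating black holes and negative Lovelock couplings lie outside our argument.
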